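# Selective sweeps and clonal interference in Cannings models: houses with bent roofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a logarithmic scale, a moderately selected sweep in the Moran model has the shape of a house, and overlapping strongly selected sweeps converge to a system of Poissonian interacting trajectories (PIT). Both pictures have been conjectured to be universal among Cannings models. We determine the scaling limit of clonal interference for general exchangeable offspring numbers, assuming neither a bounded variance nor a particular limiting genealogy. The limit has one new ingredient: a clone of relative fitness $v$ at logarithmic height $y$ moves with velocity $v-g(y)$, where the *drag* $g$ is caused by families larger than the clone. Every non-increasing drag that is continuous at $0$ occurs, even in the domain of attraction of Kingman's coalescent. An explicit condition on the offspring law characterises $g\equiv0$, the case of the house and the PIT. As a consequence, the conjectured universality holds for all paintbox models with bounded offspring variance and for power-law offspring tails, while a fixed variance alone does not imply it.

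## 1. Introduction

In a large asexual population of constant size $N$, a beneficial mutation that survives its first generations grows exponentially and eventually displaces the resident type. If the next successful mutation arrives before this *selective sweep* is complete, the two compete. This *clonal interference* (Gerrish and Lenski 1998) limits the speed at which microbial populations adapt. Both phenomena are best seen by plotting the logarithms of the clone sizes against time.

For the Moran model there are two limit theorems of this kind. Hermann et al. (2024) showed that, under strong selection and a suitable mutation rate, the logarithmic sizes converge to the PIT. In this system straight lines start at Poisson times, and all lines are kinked whenever one of them reaches the top. Boenkost et al. (2026) treated a single sweep with a selective advantage of order $N^{-b}$. The limit is a *house*, with two walls of height $b$ under a symmetric straight roof.

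Boenkost et al. conjecture that recurrent mutation leads to a PIT built from such houses. They also conjecture that the house appears in every family of Cannings models with a given offspring variance, and Hermann et al. expect the PIT to be universal in a similar sense. The question matters because the Wright–Fisher model and the models of Lenski's experiment (González Casanova et al. 2016; Baake et al. 2019) are Cannings models. The time change that turns the Moran model into a branching process is not available for them.

We find the scaling limit for general Cannings models whose selective advantages are of order $\varphi\to0$. Here is the heuristic. Let $L$ be the size below which genetic drift dominates selection, and consider a clone of size $k\gg L$. Suppose that a share $G$ of the next generation belongs to families much larger than $k$. Such families are so few that the clone almost never contains one of their parents. Its typical size is therefore multiplied by $1-G$, although its expected size does not change. If $\mathbb E[-\log(1-G)]$ is of order $\varphi$, this loss competes with selection. After rescaling, the logarithmic height $h$ of a clone with relative fitness $v$ should solve
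$$h'=v-g(h), \tag{1.1}$$
with $g$ non-increasing. Our main result, Theorem 2.8, confirms this for the whole system of competing clones. Theorem 2.4 gives the shape and the duration of one sweep.

#### Straight roofs

The drag vanishes exactly when families much larger than $L$ have an expected share $o(\varphi)$. This is so in every paintbox model with bounded variance, for the entire range $1/N\ll\varphi\ll1$. It is also so for offspring tails of index $\alpha\in(1,2)$, where $\varphi=N^{-b}$ gives walls of height $b/(\alpha-1)$.

#### Bent roofs

If $g\not\equiv0$, the left part of the roof is flatter and the right part is steeper than in the house, and a fitter clone can lose against a less fit resident. Remark 2.5 gives an example with offspring variance tending to $1$ and a Kingman genealogy.

#### Related work

Piecewise linear limits for logarithmic sizes appear in Durrett and Mayberry (2011) and Champagnat et al. (2021), for higher mutation rates. Udomchatpitak and Schweinsberg (2025) treat moderate selection in the Moran model when successful sweeps do not overlap.

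For Cannings models with moderate selection, the closest results concern fixation probabilities (González Casanova et al. 2016; Boenkost et al. 2021a,b; for a related model with skewed offspring numbers, Birkner et al. 2023). We use the discrete ancestral selection graph of Boenkost et al. (2021a), which builds on Krone and Neuhauser (1997) and González Casanova and Spanò (2018). Bounding its equilibrium size by balancing branching against coalescence is an idea from Birkner et al. (2023).

That large families act against rare types is known. For $\Lambda$-Wright–Fisher processes it produces a critical selection strength (Der et al. 2012; Foucart 2013; Griffiths 2014), which corresponds to a constant drag. Hallatschek (2018) and Okada and Hallatschek (2021) describe a frequency-dependent version as an apparent selective force. We know of no earlier limit theorem for clonal interference that includes this effect.

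#### Structure of the paper

Section 2 contains the model and the results. Section 3 provides the estimates for one clone and proves Theorem 2.4. Section 4 proves Theorem 2.8, and Section 5 discusses consequences and open questions. The appendix computes the drag.

## 2. Model and main results

### 2.1 Cannings models with selection, and a logarithmic scaling

We mostly suppress the dependence on $N$. Limits are taken as $N\to\infty$, and $\varphi=\varphi_N>0$ tends to $0$.

Let $\nu=(\nu_1,\dots,\nu_N)$ be an exchangeable vector of non-negative integers with sum $N$, and let $\sigma^2=\operatorname{Var}\nu_1$. It comes with an exchangeable probability vector $W$, in one of two ways. In the *paintbox case*, $\nu$ is multinomial with parameters $N$ and $W$, given $W$. In the *general case*, $\nu$ is arbitrary and $W=\nu/N$.

**Definition 2.1.** Every individual has a fitness *level* $m\ge0$. Each generation produces $N$ children as follows, using an independent copy of $(\nu,W)$.

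1. Each child receives a *first candidate*. The assignment is uniform, subject to individual $i$ being the first candidate of exactly $\nu_i$ children.
2. Each child draws candidates number $2,3,\dots$ independently from $W$. It also draws a unit rate Poisson process $E_1<E_2<\cdots$. Its $l$-th candidate has *handicap* $\varphi^{-1}\log(E_l/E_1)$.
3. The parent is the candidate for which level minus handicap is largest. The child inherits the parent's clone and level.
4. With probability $u$ the child mutates. It then founds a new clone, and its level increases by an independent *increment* with law $\gamma$.

**Remark 2.2.** In the paintbox case, the points $E_l$ with candidate $i$ form a Poisson process of rate $W_i$. A child therefore chooses parent $i$ with probability proportional to $W_ie^{\varphi m_i}$. This is the model of Boenkost et al. (2021a), and $W_i\equiv1/N$ is the Wright–Fisher model. The general case admits every exchangeable offspring law. A random permutation of $(2,0,1,\dots,1)$ gives a Moran model in discrete time.

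Let $L=L_N$ be integers with $L\to\infty$ and $L=o(N)$. Put
$$V(k)=\log(1+k/L),\qquad \Lambda=V(N).$$
The *height* of a set of $k$ individuals is $V(k)/\Lambda\in[0,1]$. *Time* $t$ means generation $\lfloor t\Lambda/\varphi\rfloor$. Our assumptions concern only neutral reproduction, through
$$Y_k=\nu_1+\dots+\nu_k,\qquad \Delta_k=V(Y_k)-V(k),\qquad g_N(k)=-\frac{\mathbb E\Delta_k}{\varphi},$$
$$\kappa(r)=\mathbb E\Big[\nu_1\min\Big(1,\frac{\nu_1-1}{r}\Big)\Big].$$
By Jensen's inequality $g_N\ge0$. The function $\kappa(r)$ is non-increasing and $r\kappa(r)$ is non-decreasing.

* **(A1)** $\lim_{\delta\downarrow0}\liminf_N\kappa(\delta L)/\varphi=\infty$.
* **(A2)** $\max_{k\le N}\mathbb E\Delta_k^2=O(\varphi)$.
* **(A3)** There is a non-increasing function $g:[0,1]\to[0,\infty)$, continuous at $0$, with the following property. If $k_N/L\to\infty$ and $V(k_N)/\Lambda\to y$ along a subsequence, then all limit points of $g_N(k_N)$ along it lie in $[g(y+),g(y-)]$. Here $g(0-):=g(0)$ and $g(1+):=0$.

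Condition (A1) says that genetic drift dominates selection far below $L$. Condition (A2) says that above $L$ the fluctuations are at most comparable with selection. We call $g$ the *drag*. The next proposition, proved in the appendix, shows how to check these conditions.

**Proposition 2.3.**

a) If $\kappa(r)\le C\varphi(L/r)^\beta$ for some $\beta>0$ and all $r\ge L$, then (A2) and (A3) hold with $g\equiv0$. In particular, (A1)–(A3) hold with $g\equiv0$ in the following two cases, provided that $L\to\infty$ and $L=o(N)$.

* $\sigma^2=O(\mathbb P(\nu_1\ne1))$ and $L=\lceil\sigma^2/\varphi\rceil$. This includes the Moran model and every paintbox model with bounded $\sigma^2$.
* For some $\alpha\in(1,2)$ we have $\mathbb P(\nu_1>j)\le Cj^{-\alpha}$ for all $j\ge1$ and $\mathbb P(\nu_1>j)\ge j^{-\alpha}/C$ for $1\le j\le N/C$, and $L=\lceil\varphi^{-1/(\alpha-1)}\rceil$.

b) Let $G_r=N^{-1}\sum_i\nu_i\mathbf 1_{\{\nu_i>r\}}$. Suppose that $\kappa(L)=O(\varphi)$ and that $G_L\le1-\theta$ a.s. for a constant $\theta>0$. Then (A2) holds, and (A3) holds if it holds with $g_N$ replaced by
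$$\tilde g_N(k)=\varphi^{-1}\,\mathbb E[-\log(1-G_k)].$$

c) Every function $g$ as in (A3) is the drag of a sequence of models that satisfies (A1)–(A3) and whose neutral genealogies converge to Kingman's coalescent.

d) Under (A1)–(A3), we have $g\equiv0$ if and only if
$$\lim_{K\to\infty}\limsup_N\ \varphi^{-1}\,\mathbb E[\nu_1;\,\nu_1>KL]=0. \tag{2.1}$$

In b) the functions $\tilde g_N$ are monotone and uniformly bounded. By Helly's theorem, the requirement of (A3) at heights $y>0$ is then always met along a subsequence.

### 2.2 The shape of a single sweep

Let $u=0$, and start with one individual of level $a$ and $N-1$ individuals of level $0$. Write $\pi(a)$ for the probability that the mutant fixes. Let $X_1,X_0$ be the numbers of mutants and residents, and $H_1^N(t),H_0^N(t)$ their heights at time $t$. For $a>g(0)$ put
$$t_1=\int_0^1\frac{dy}{a-g(y)},\qquad t_2=\int_0^1\frac{dy}{a+g(y)}.$$
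Let $h_1$ rise from $0$ to $1$ during $[0,t_1]$ according to $h_1'=a-g(h_1)$, and then stay at $1$. Let $h_0$ equal $1$ until $t_1$, fall to $0$ during $[t_1,t_1+t_2]$ according to $h_0'=-a-g(h_0)$, and then stay at $0$.

**Theorem 2.4.** Assume (A1)–(A3) and $a>g(0)$. Conditional on fixation, the following convergences hold in probability.

**I)** $(H_0^N,H_1^N)\to(h_0,h_1)$ uniformly on compact sets.

**II)** Suppose also that $\log_NL\to b\in[0,1)$. Then the fixation time, divided by $\varphi^{-1}\log N$, converges to
$$t_{\rm fix}=(1-b)\int_0^1\frac{2a}{a^2-g(y)^2}\,dy .$$
Let $\hat H_i^N(t)=\log_N^+X_i(\lfloor t\varphi^{-1}\log N\rfloor)$, with $(X_0,X_1)=(N,0)$ for $t<0$. Let $\hat h_i(t)=b+(1-b)h_i(t^+/(1-b))$, except that $\hat h_1=0$ on $(-\infty,0)$ and $\hat h_0=0$ on $[t_{\rm fix},\infty)$. Then $\hat H_i^N\to\hat h_i$ uniformly on compact sets of continuity points of $\hat h_i$, and in the Skorokhod $M_1$ topology.

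**Remark 2.5.** a) For $g\equiv0$, the pair $(\hat h_0,\hat h_1)$ is the house of Boenkost et al. (2026, Theorem 2.5). Their conjecture thus holds for the models of Proposition 2.3 a). Since $\varphi$ measures the advantage per generation, the offspring law enters only through $L$. Part I allows $L=N^{1-o(1)}$, so it also gives for these models the rescaled tent that they predict for quasi-weak selection.

b) A fixed variance does not suffice. Let $\varphi=N^{-1/2}$. In every generation, let one individual have $\lfloor\sqrt N\rfloor$ children, let $\lfloor N^{3/4}\rfloor$ individuals have two, and let all others have one or none. Then $\sigma^2\to1$, and the genealogy converges to Kingman's coalescent by the criterion recalled in the appendix. With $L=\lfloor N^{1/4}\rfloor$ we have $\kappa(\delta L)\sim(1+2/\delta)\varphi$, and Proposition 2.3 b) gives $g=\mathbf 1_{[0,1/3)}$. For $a>1$ the walls have height $1/4$ instead of $1/2$. The roof has the four successive slopes $a-1$, $a$, $-a$ and $-a-1$.

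### 2.3 Interacting trajectories with drag

For $v\in\mathbb R$ let
$$y_-(v)=\sup\{y:g(y)>v\},\qquad y_+(v)=\inf\{y:g(y)<v\},$$
with $\sup\emptyset=0$ and $\inf\emptyset=1$. A solution of (1.1) rises if it starts above $y_+(v)$, falls if it starts below $y_-(v)$, and is constant if it starts strictly between them. It also rises from $0$ if $v>g(0)$, and falls from $1$ if $v<0$. A moving solution needs time $|\int dy/(v-g(y))|$ to pass between two heights.

**Definition 2.6.** Let $(T_i,A_i)_{i\ge1}$ be a locally finite *input*, with $0\le T_1<T_2<\cdots$ and $A_i>g(0)$. Trajectories $H_i$, levels $m_i$ and the resident level $F$ are defined as follows.

* Initially trajectory $0$ is the *resident*, and $m_0=0$. The resident has height $1$, and $F(t)$ is its level.
* Trajectory $i\ge1$ has height $0$ up to time $T_i$. It then starts to rise, with level $m_i=F(T_i)+A_i$.
* A trajectory that has started and is not the resident solves $H_i'=m_i-F-g(H_i)$. If it returns to $0$, it stays there.
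* A trajectory that arrives at height $1$ becomes the new resident.

The input is *generic* if the following holds at every resident change: exactly one trajectory arrives, none starts, and no trajectory $i$ with height in $(0,1)$ is located at $y_\pm(m_i-F)$ for the new value of $F$. For generic input the rules determine the system for all times.

**Lemma 2.7.** A Poisson input with intensity $dt\,\mu(da)$, where $\mu$ is a finite measure on $(g(0),\infty)$, is a.s. generic.

We now start the population from a single *founder clone*, numbered $0$, of level $0$. Let $\bar m^N(t)$ be the mean level at time $t$. The functions $a\mapsto L\pi(a)$ are non-decreasing. We shall see that they are bounded away from $0$ and $\infty$ for each $a>g(0)$. Hence the limit $w$ in the next theorem always exists along a subsequence, and it is positive.

**Theorem 2.8.** Assume (A1)–(A3) and $\limsup\log_NL<1$. Let $\gamma$ be a probability measure on a bounded interval $(0,a_{\max}]$ with no atom at $g(0)$. Suppose that
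$$Nu\sim\lambda\,\frac{\varphi L}{\Lambda}\quad\text{for some }\lambda>0,\qquad L\pi(a)\to w(a)\quad\text{for } a>g(0).$$
Let $((H_i),F)$ be the system of Definition 2.6 with Poisson input of intensity
$$\lambda\,dt\ w(a)\mathbf 1_{\{a>g(0)\}}\gamma(da). \tag{2.2}$$
Then one can select clones $1,2,\dots$, numbered in order of birth and called *contenders*, and couple the populations with this system, so that for every $T>0$
$$\sup_{i\ge0}\,\sup_{t\le T}|H_i^N(t)-H_i(t)|\to0\qquad\text{and}\qquad\int_0^T|\bar m^N(t)-F(t)|\,dt\to0$$
in probability. Here $H_i^N$ is the height of clone $i$, and missing trajectories are taken to be $0$. The height of the union of all other clones tends to $0$ in probability, uniformly on $[0,T]$.

**Corollary 2.9.** If $\gamma((g(0),\infty))>0$, then $F(t)/t$ converges a.s. as $t\to\infty$ to a constant $\bar v\in(0,\infty)$, the speed of adaptation. For $\gamma=\delta_a$,
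$$\bar v=a\,\Big(\frac1{\lambda w(a)}+\int_0^1\frac{dy}{a-g(y)}\Big)^{-1}.$$

**Remark 2.10.** Under (2.1), the limit in Theorem 2.8 is the PIT of Hermann et al. (2024). For example, let $W$ consist of normalised i.i.d. positive weights with a finite exponential moment, and let $\varphi=N^{-b}$ with $b\in(0,1)\setminus\{1/2\}$. Boenkost et al. (2021a,b) prove that $\pi(a)\sim2a\varphi/\sigma^2$ in this paintbox model. With $L=\lceil\sigma^2/\varphi\rceil$ this gives $w(a)=2a$. The increments of the contenders are then size-biased, as in Conjecture 5.1 of Boenkost et al. (2026).

## 3. Proof of Theorem 2.4

### 3.1 Strategy of the proof

Above size $L$ we control $V$ of a clone's size through its drift and variance. Below size $L$ we use sets that depend on the candidates and handicaps but not on the levels. In Section 4 these sets will decide which mutations succeed, regardless of what the other clones do.

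Call a candidate with handicap less than $a$ an *$a$-candidate*. Besides its first candidate, a child has at least $j$ further $a$-candidates with probability $(1-e^{-a\varphi})^j$. Their mean number is $s_a=e^{a\varphi}-1$.

The *$a$-shadow* of a set of individuals consists, in the next generation, of all children with an $a$-candidate in the set, and so on. It is exactly the set of mutants in a population with levels $a$ and $0$ and no further mutation. Its size $S_n$ is a Markov chain. From $S_0=k$, with $P=W_1+\dots+W_k$,
$$S_1=Y_k+\mathrm{Bin}\Big(N-Y_k,\ \frac{s_aP}{1+s_aP}\Big). \tag{3.1}$$
Thus $S_n$ is a submartingale, $e^{-a\varphi n}S_n$ is a supermartingale, and $S_n$ is eventually absorbed at $0$ or $N$. Let $p_a(k)$ be the probability of absorption at $N$. Then $p_a(1)=\pi(a)$ and $p_a(k)\ge k/N$.

An individual is *$a$-prolific* if its $a$-shadow never dies out. Let $\mathcal P_n^a$ be the set of these individuals in generation $n$. If all levels lie in $[0,M]$, then every clone is contained in the $M$-shadow of its first member.

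We record two consequences of exchangeability. First, with $c=\sigma^2/(N-1)$,
$$\operatorname{Var}Y_k=ck(N-k),\qquad \operatorname{Var}\sum_iW_if_i\le\operatorname{Var}\frac1N\sum_i\nu_if_i\le c\max_if_i^2. \tag{3.2}$$
Since $|\Delta_k|\ge|Y_k-k|/(N+L)$, condition (A2) at $k=\lfloor N/2\rfloor$ gives $c=O(\varphi)$.

Second, consider any two candidates, of the same child or of different children, and two disjoint sets of sizes $k$ and $k'$. Independently of the handicaps,
$$\mathbb P(\text{they lie in the first and the second set, respectively})\le\frac{kk'}{N(N-1)}. \tag{3.3}$$

### 3.2 The phases in the life of a clone

Fix $M>g(0)+3$ and $\varepsilon\in(0,1)$. Constants $C$ may depend on $M$ and on the sequence of models, but not on $N$, $\varepsilon$ or the integer $K$ below. Constants $C_K$ may also depend on $K$ and $\varepsilon$. All estimates are for sufficiently large $N$.

**Proposition 3.1 (One generation).** Suppose that $u=o(\varphi)$ and that all levels lie in $[0,M]$, with mean $\bar m$. Let a clone have size $k$ and level $m$, and let $X$ be its size in the next generation. Then, uniformly in the state of the population,
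$$\mathbb E[V(X)-V(k)]=\varphi\Big((m-\bar m)\frac k{k+L}-g_N(k)+o(1)\Big),\qquad \mathbb E\big[(V(X)-V(k))^2\big]\le C\varphi .$$

For a clone with sizes $X_n$, we write $\mathcal M_n$ for the martingale part of $V(X_n)$. By (A3) there is $K_1$ such that
$$g_N(k)+M/K_1\le g(0)+\varepsilon/2\qquad\text{for all }k\ge K_1L. \tag{3.4}$$
We always take $K$ so large that $V(KL)-V(K_1L)>\frac12\log K$.

We use an inequality of Dubins and Savage (1965). For a martingale starting at $0$ with conditional variances $v_j$, and for $x,z>0$, the probability that it exceeds $x+z(v_1+\dots+v_n)$ at some step $n$ is at most $1/(1+xz)$. Together with Proposition 3.1 this gives, for every stopping time $\tau$,
$$\mathbb P\big(\mathcal M_{\tau+l}-\mathcal M_\tau<-\tfrac12\log K-\varepsilon\varphi l\ \text{ for some }l\ \big|\ \mathcal F_\tau\big)\le\frac C{\varepsilon\log K}. \tag{3.5}$$
A clone *escapes* if its size is at least $KL$ in some first generation $\tau$, and the event in (3.5) does not occur.

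**Proposition 3.2 (Prolific individuals).** Let $a\le M$. The function $p_a$ is non-decreasing and concave, and $\pi(a)\le C/L$. Moreover, $\xi=L|\mathcal P_0^a|/N$ satisfies
$$\lim_{R\to\infty}\limsup_N\mathbb E[\xi;\xi>R]=0.$$

**Proposition 3.3 (Establishment).** For all sufficiently large $K$, the following hold uniformly in $a\in[g(0)+3\varepsilon,M]$.

a) $1-p_a(KL)\le C/(\varepsilon\log K)\le1/2$.

b) If $S_0=1$ and $\tau_K=\inf\{n:S_n\ge KL\}$, then $\mathbb E\sum_{n<\tau_K}S_n\le C_K/\varphi$.

For these $a$, concavity and the Markov property give
$$\tfrac12\min\Big(\frac k{KL},1\Big)\le p_a(k)\le k\pi(a)\le\frac{Ck}L,\qquad \mathbb P_k(\tau_K<\infty)\le2p_a(k). \tag{3.6}$$

The last proposition is deterministic and will be used for both theorems.

**Proposition 3.4 (The roofs).** Consider a sequence of realisations of the population, with levels in $[0,M]$, on time intervals $[0,t_N]$ with $t_N\to t_*$. Besides the founder clone, single out clones indexed by a fixed finite set $I$. Assume:

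1. The height of the union of the remaining clones tends to $0$ uniformly.
2. The martingale part of the founder clone is $o(\Lambda)$ uniformly. Each clone in $I$ has height $o(1)$ up to and including some generation, and from then on its martingale part changes by $o(\Lambda)$ uniformly.
3. Each $i\in I$ arises from a largest clone, at a time converging to $T_i$ and with an increment converging to $A_i$. It is of one of three kinds:
   * (α) $A_i<g(0)$;
   * (β) its size stays below $3KL$;
   * (γ) $A_i\ge g(0)+3\varepsilon$, it reaches size $KL$ within $o(\Lambda/\varphi)$ generations, and it escapes.
4. The pairs $(T_i,A_i)$ of kind (γ) form a generic input.

Then the heights of the founder clone and of the clones of kind (γ) converge uniformly to the trajectories of Definition 2.6, and the other heights converge uniformly to $0$. The level of each $i\in I$ is at most $F(T_i)+A_i+o(1)$. On compact subsets of $[0,t_*)$ without resident changes, the frequency of the resident clone tends to $1$ and $\bar m^N\to F$, both uniformly.

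### 3.3 Proofs of Propositions 3.1–3.4

*Proof of Proposition 3.1.* Let $Y$ be the number of children whose first candidate is in the clone. Let $P$ be the clone's total weight under $W$, and put $\tilde Y=NP$. Then
$$V(X)-V(k)=\big(V(Y)-V(k)\big)+\log(1+\zeta),\qquad\zeta=\frac{X-Y}{Y+L}.$$
The first term has the law of $\Delta_k$, so it remains to study the second.

Put $\Theta=(\tilde Y+L)/(Y+L)$. In the general case $\Theta=1$. In the paintbox case $Y$ is binomial given $W$, so that $\mathbb E[1/((Y+1)(Y+2))\mid W]\le\tilde Y^{-2}$ and $\operatorname{Var}(Y\mid W)\le\tilde Y$. With the Cauchy–Schwarz inequality we obtain in both cases
$$\mathbb E\Theta^2\le4,\qquad \mathbb E\frac{|\tilde Y-Y|}{Y+L}\le\frac2{\sqrt L}. \tag{3.7}$$

Given $W$ and the first candidates, the children are independent. Only $M$-candidates can become parents. The expected number of further $M$-candidates, on the event that there are at least two, is $O(\varphi^2)$.

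Write $m_j$ for the level of individual $j$. A child whose first candidate $j$ is outside the clone joins the clone with probability $P\,(\varphi(m-m_j)^++o(\varphi))$. A child whose first candidate is in the clone leaves it with probability $\varphi\sum_jW_j(m_j-m)^++o(\varphi)$. The conditional mean of $X-Y$ is therefore
$$\varphi\,\tilde Y\,\frac1N\sum_j\nu_j(m-m_j)^+-\varphi\,Y\sum_jW_j(m_j-m)^++o(\varphi)(Y+\tilde Y).$$
Divide by $Y+L$ and take expectations. By (3.7) we may replace $\tilde Y$ by $Y$. By (3.2) we may replace the two weighted averages by unweighted ones. By (A2) we may replace $Y/(Y+L)=1-e^{-V(Y)}$ by $k/(k+L)$. Each replacement costs $o(\varphi)$, so
$$\mathbb E\zeta=\varphi(m-\bar m)\frac k{k+L}+o(\varphi).$$
Gains and losses are sums of conditionally independent indicators. Hence
$$\mathbb E\zeta^2\le C\,\mathbb E\big[\varphi(1+\Theta)/L+\varphi^2(1+\Theta^2)\big]=o(\varphi).$$

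For $\zeta\ge-1/2$ we have $|\log(1+\zeta)-\zeta|\le\zeta^2$ and $|\log(1+\zeta)|\le2|\zeta|$. The event $\zeta<-1/2$ requires more than $(Y+L)/2$ of $Y$ children to leave. Its conditional probability is at most $2^Y(C\varphi)^{(Y+L)/2}$, and on it $|\log(1+\zeta)|\le Y$. It thus contributes $o(\varphi)$ to the first two moments. Both claims follow. ∎

*Proof of Proposition 3.2.* The shadow of a set is the union of the shadows of its members. So $p_a(k)$ is the probability that the exchangeable set $\mathcal P_0^a$ meets $\{1,\dots,k\}$. This is non-decreasing and concave in $k$, and $\pi(a)=\mathbb E|\mathcal P_0^a|/N$.

Consider $j\ge2$ children. The number of children in the whole generation with the same first candidate as a given child, itself included, has the size-biased law of $\nu_1$. If this number is $n$, the child shares its first candidate with one of the other $j-1$ with probability at least $1-e^{-(n-1)(j-1)/N}$. On average this is at least $\frac12\kappa(N/(j-1))$.

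The number of distinct first candidates falls short of $j$ by at least half the number of children who share theirs. Hence
$$\mathbb E[\text{number of distinct first candidates}]\le j(1-\ell(j)),\qquad \ell(j):=\tfrac14\kappa\Big(\frac N{j-1}\Big), \tag{3.8}$$
where $\ell(1):=0$. The function $\ell$ is non-decreasing.

The set $\mathcal P_0^a$ consists of the $a$-candidates of the members of $\mathcal P_1^a$. The latter set has the same law and is independent of the step from generation $0$ to generation $1$. With $B=|\mathcal P_1^a|$, (3.8) gives $\mathbb EB\le\mathbb E[B(1-\ell(B))]+s_a\mathbb EB$, that is,
$$\mathbb E[B\,\ell(B)]\le s_a\,\mathbb EB. \tag{3.9}$$
For $j_\delta=\lceil N/(\delta L)\rceil+1$ this yields
$$\mathbb E[B;B\ge j_\delta]\le\frac{4s_M}{\kappa(\delta L)}\,\mathbb EB.$$
By (A1) the fraction is arbitrarily small when $\delta$ is small. Making it at most $1/2$ shows that $\mathbb EB\le2j_\delta\le CN/L$. Letting $\delta\downarrow0$ then proves the last claim. ∎

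*Proof of Proposition 3.3.* a) Start from $S_0=KL$ and put $U_n=V(S_n)-V(N-S_n)$. Let $\tau$ be the first generation in which $S_n$ or $N-S_n$ is below $K_1L$. We apply Proposition 3.1 to both types and use $g_N\ge0$ and (3.4). Before $\tau$, the increments of $U$ have conditional variance at most $C\varphi$ and conditional mean at least
$$\varphi\big(a-M/K_1-g_N(S_n)+o(1)\big)\ge2\varepsilon\varphi.$$
As in (3.5), outside an event of probability $C/(\varepsilon\log K)$ we have $U_n\ge U_0-\frac12\log K+\varepsilon\varphi n$ for all $n\le\tau$. Then $\tau$ is finite, and the choice of $K$ excludes $S_\tau<K_1L$. So $S_\tau>N-K_1L$, and from there the fixation probability is at least $1-K_1L/N$.

b) We first show that there is a constant multiple $R_0\ge KL$ of $L$ such that
$$\mathbb E(Y_k-R_0)^+\le(g(0)+\varepsilon)\varphi k\qquad\text{for }1\le k\le KL. \tag{3.10}$$
Take $K'\ge K$ large, and let $k'$ be a multiple of $k$ in $[K'L,2K'L]$. The function $(x-R_0)^+$ is superadditive on $[0,\infty)$. By exchangeability,
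$$\mathbb E(Y_k-R_0)^+/k\le\mathbb E(Y_{k'}-R_0)^+/k'.$$
Put $z=(Y_{k'}-k')/(k'+L)$ and $\chi(z)=z-\log(1+z)\ge0$. Since $\mathbb Ez=0$, we have $\mathbb E\chi(z)=\varphi g_N(k')$. Also $\chi(z)/z\to1$ as $z\to\infty$. So for $R_0/L$ large enough,
$$(Y_{k'}-R_0)^+\le(1+1/K')(k'+L)\chi(z).$$
By (3.4), the expectation of the right side is at most $(1+1/K')^2(g(0)+\varepsilon/2)\varphi k'$. This proves (3.10).

Put $R=8R_0$, and let $\Gamma$ be the binomial variable in (3.1). Then
$$S_1\wedge R\ \ge\ Y_k\wedge R+(\Gamma\wedge\tfrac R2)\mathbf 1_{\{Y_k\le R/2\}}.$$
Suppose that $NP\le R/4$. Then $\mathbb P(Y_k>R/2\mid W)\le4/R$. On $\{Y_k\le R/2\}$, the conditional mean of $\Gamma$ is $(1+o(1))a\varphi NP=o(R)$. Truncation at $R/2$ lowers this mean by at most $2/R$ times the conditional second moment, which is a fraction $o(1)$ of the mean. So the last term in the display has mean $(1+o(1))a\varphi NP$ given $W$.

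By Jensen's inequality and (3.10),
$$\mathbb E[NP;NP>R/4]\le2\mathbb E(Y_k-R_0)^+=O(\varphi k).$$
Altogether, for $k<KL$,
$$\mathbb E_k[S_1\wedge R]-k\ge\big(a-g(0)-\varepsilon-o(1)\big)\varphi k\ge\varepsilon\varphi k.$$
On $\{\tau_K=\infty\}$ the chain is absorbed at $0$. Optional stopping, part a) and Proposition 3.2 therefore give
$$\varepsilon\varphi\,\mathbb E\sum_{n<\tau_K}S_n\le R\,\mathbb P(\tau_K<\infty)\le2R\,\pi(a)\le C_K.\qquad∎$$

*Proof of Proposition 3.4.* While a clone has size at least $K_1L$, the predictable increments of $V$ are $O(\varphi)$. At smaller sizes its height is $o(1)$, and a single predictable increment is $O(\sqrt\varphi)$. By assumption 2, the heights are therefore asymptotically Lipschitz.

Pass to a subsequence along which they converge uniformly to Lipschitz functions $\tilde H_i$, and the levels converge to numbers $\tilde m_i$. It suffices to identify these limits. By assumption 1, $\max_i\tilde H_i\equiv1$.

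Write $\mathbf g(y)=[g(y+),g(y-)]$. Proposition 3.1 and (A3) have two consequences. First, for almost all times at which $\tilde H_i$ and $\tilde H_j$ are both positive,
$$(\tilde H_i-\tilde H_j)'\in\tilde m_i-\tilde m_j-\mathbf g(\tilde H_i)+\mathbf g(\tilde H_j), \tag{3.11}$$
because the mean level cancels.

Second, suppose that on some interval only one index $\rho$ has $\tilde H_\rho=1$. Then the frequency of clone $\rho$ tends to $1$ and $\bar m^N\to\tilde m_\rho$, locally uniformly. Almost everywhere on this interval,
$$\tilde H_i'\in\tilde m_i-\tilde m_\rho-\mathbf g(\tilde H_i)\qquad\text{whenever }\tilde H_i>0. \tag{3.12}$$
From a height in $(0,1)$ other than $y_\pm(\tilde m_i-\tilde m_\rho)$, the only solution of (3.12) is the one described in Section 2.3. Indeed, either the right side vanishes near that height, or the velocity has a fixed sign and is bounded away from $0$. In the latter case the solution spends no time at the discontinuities of $g$. The same holds from height $1$ if $\tilde m_i<\tilde m_\rho$.

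We now argue by induction over the starting times and resident changes of the limiting system. Suppose that heights and levels have been identified up to such a time $t_0<t_*$, or that $t_0=0$. Let $\rho$ be the resident just after $t_0$.

We claim that only $\tilde H_\rho$ equals $1$ just after $t_0$. If $t_0$ is not a resident change, this follows by continuity. Otherwise the former resident $j$ is the only other trajectory at height $1$. Since $\rho$ was rising, $\tilde m_\rho-\tilde m_j>g(y_0)$ for some $y_0<1$. By (3.11), $\tilde H_\rho-\tilde H_j$ increases strictly just after $t_0$. As the maximum is $1$, the claim follows.

So (3.12) applies until another limit reaches $1$. By genericity it identifies every trajectory that has positive height at $t_0$. It remains to treat height $0$.

Clones of kind (β) stay at $0$. A clone of kind (α) arises from a clone of limiting height $1$, so its level is less than $F+g(0)$ from its birth on. The same inequality holds for a trajectory that has returned to $0$. Since $g$ is continuous at $0$, (3.12) gives these trajectories a negative velocity at small positive heights. They cannot leave $0$.

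Finally, let a clone of kind (γ) start at $t_0$. By genericity $t_0$ is not a resident change. The parent is thus in the resident clone, and the limiting level is $F(t_0)+A_i$. Near $t_0$, Proposition 3.1 and (3.4) give predictable increments of at least $2\varepsilon\varphi$ while the size is at least $K_1L$. Since the clone escapes, induction over $l$ shows that
$$V(X_{\tau+l})\ge V(KL)-\tfrac12\log K+\varepsilon\varphi l>V(K_1L)$$
throughout a time interval of positive length. So $\tilde H_i$ leaves $0$ immediately, and (3.12) identifies it.

The limits therefore agree with the system up to its next starting time or resident change. This completes the induction. The statements about levels and frequencies were obtained along the way. ∎

### 3.4 Completion of the proof of Theorem 2.4

*Part I.* Choose $M$ and $\varepsilon$ with $g(0)+3\varepsilon\le a\le M$, and note that $X_1=S$. By (3.6) and Proposition 3.3 b),
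$$\mathbb E[\tau_K\mid\text{fixation}]=\frac1{\pi(a)}\sum_n\mathbb E[p_a(S_n);n<\tau_K]\le\frac{C_K}\varphi.$$
The maximal inequality for $e^{-a\varphi n}S_n$ and (3.6) give
$$\mathbb P\big(\sup_ne^{-a\varphi n}S_n>xL\ \big|\ \text{fixation}\big)\le 2K/x.$$
So $\varphi\tau_K$ and $S_{\tau_K}/L$ are tight under the conditioned law.

After $\tau_K$, the conditioned law has density at most $2$ with respect to the unconditioned one. By Doob's inequality, the martingale parts of both types are $O(\sqrt\Lambda)$ in probability on bounded time intervals. By (3.5), the mutant escapes with conditional probability at least $1-2C/(\varepsilon\log K)$.

Apply Proposition 3.4 to the population restarted at $\tau_K$, with input $(0,a)$. (Its proof does not use that a clone starts from one individual.) Letting $K\to\infty$ proves part I.

*Part II, fixation time.* Part I gives the lower bound. Fix $\delta\in(0,1-b)$. At time $t_1+t_2$ we have $X_0\le LN^\delta$ with conditional probability tending to $1$. From such a state the fixation probability tends to $1$, so we may drop the conditioning.

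The supermartingale $X_0$ then stays below $N/2$ with probability tending to $1$. While it does, (3.1) and (3.2) show that its conditional mean is multiplied by at most $1-a\varphi/3$ per generation. After $6\delta\log N/(a\varphi)$ further generations, $X_0=o(L)$ in probability.

A child can be a resident only if its first candidate is. Let $B_n$ be the number of ancestors of the whole population along first candidates, $n$ generations back. By (A1), choose $\delta'$ so that $\ell_0:=\ell(j_{\delta'})\ge\varphi/\delta$. Then (3.8) gives
$$\mathbb EB_{n+1}\le(1-\ell_0)\mathbb EB_n+\ell_0j_{\delta'}.$$
Hence $\mathbb EB_n\le j_{\delta'}+1=O(N/L)$ for $n\ge\delta\log N/\varphi$. A set of $k=o(L)$ residents survives for that long with probability at most $k\,\mathbb EB_n/N\to0$. As $\delta$ is arbitrary, the fixation time is as claimed.

*Part II, paths.* Write
$$\log_N^+X_i=\log_N^+(X_i\wedge L)+\log_N^+(X_i/L).$$
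The second term differs from $V(X_i)/\log N$ by $o(1)$. By part I it converges uniformly to a monotone function. The first term lies in $[0,\log_NL]$ and equals $\log_NL$ when $X_i\ge L$. Together with the fixation time, this proves uniform convergence on compact sets of continuity points.

Next we show that the first term is nearly monotone. Under the conditioned law, $1/p_a(X_1)$ is a supermartingale. So once $p_a(X_1)$ has reached $N^{-y}$, it later falls below $N^{-y-\delta}$ with probability at most $N^{-\delta}$. Use this for a finite grid of values $y\in[0,1]$. By (3.6), $p_a(k)$ is comparable to $(k\wedge L)/L$. Hence $\hat H_1^N$ is uniformly within $o(1)$ of a non-decreasing function, in probability.

For the resident, the first term is constant up to time $t_1+t_2/2$ with probability tending to $1$. After that time the conditioning is negligible. The same grid argument, applied to the supermartingale $X_0$, shows that $\hat H_0^N$ is within $o(1)$ of a non-increasing function.

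Monotone functions that converge on a dense subset of an interval, including its endpoints, converge in $M_1$. Also, the $M_1$ distance is at most the uniform distance (Whitt 2002, Corollary 12.5.1 and Theorem 12.3.2). This proves part II. ∎

## 4. Proof of Theorem 2.8

The expected number of mutations per unit of time is asymptotic to $\lambda L$, and $u=o(\varphi)$. We call a mutation, and the clone it founds, a *contender* if its increment $a$ exceeds $g(0)$ and the mutant individual is $a$-prolific. This definition does not refer to the levels in the population.

### 4.1 The contenders form a Poisson process

**Proposition 4.1.** The point process of the times and increments of the contenders converges in distribution to the Poisson process with intensity (2.2).

*Proof.* Condition on all candidates and handicaps. Individuals are then contenders independently, each with probability at most $u\to0$. It suffices to show that the conditional mean measure converges in probability to (2.2).

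Put $\xi_n^a=L|\mathcal P_n^a|/N$. For a Borel set $B\subset(g(0),a_{\max}]$, the conditional mean of $[0,t]\times B$ is
$$(\lambda+o(1))\int_B\ \frac\varphi\Lambda\sum_{1\le n\le t\Lambda/\varphi}\xi_n^a\ \gamma(da).$$
We have $\mathbb E\xi_n^a=L\pi(a)\le C$. By dominated convergence, it suffices to prove for fixed $a>g(0)$ that the integrand converges to $tw(a)$ in $L^1$.

Choose $\varepsilon$ with $a\ge g(0)+3\varepsilon$, and let $J_0>0$. By Proposition 3.3 b) there is an integer $J\le J_0/\varphi$ with
$$\mathbb E_1[S_J;\tau_K>J]\le C_K/J_0. \tag{4.1}$$
Let $\tilde\xi_n$ be $L/N$ times the number of individuals of generation $n$ whose $a$-shadow reaches $KL$ within $J$ generations. By (3.6), (4.1) and Proposition 3.3 a),
$$\mathbb E|\xi_n^a-\tilde\xi_n|\le L\,\mathbb P_1(\tau_K<\infty)(1-p_a(KL))+L\pi(a)\,\mathbb E_1[S_J;\tau_K>J]\le\frac C{\varepsilon\log K}+\frac{C_K}{J_0}.$$
By Proposition 3.2, we can therefore make $\limsup_N\mathbb E|\xi_n^a-\tilde\xi_n\wedge R|$ arbitrarily small by choosing $K$, $J_0$ and $R$ large.

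The sequence $(\tilde\xi_n\wedge R)$ is stationary, bounded and $J$-dependent, and $J=o(\Lambda/\varphi)$. The variance of its average over $t\Lambda/\varphi$ generations thus tends to $0$. Since $\mathbb E\xi_n^a\to w(a)$, the claim follows. ∎

### 4.2 Small clones

Fix $T>0$ and $M>a_{\max}+g(0)+3$, and then $\varepsilon$, $K$ and $J_0$. Constants may now also depend on $T$ and $\lambda$. Until the end of Section 4.4 we use the *capped model*, in which a level that would exceed $M$ is set to $M$.

A mutation and its clone are *activated* when the $M$-shadow of the mutant individual first reaches size $KL$. The founder clone counts as activated from the start. By (3.6), given everything up to its birth, a mutation is ever activated with probability at most $C/L$.

**Lemma 4.2.** The following hold for the mutations up to time $T$.

a) The expected number of them that are ever activated is at most $C$.

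b) The height of the union of the clones that are not yet activated tends to $0$ in probability, uniformly up to time $T$. So does the largest height that a clone has at an activation up to time $T$.

c) There is an integer $d$, independent of $M$ and $K$, with the following property. With probability tending to $1$, every clone descends from an activated clone by at most $d$ mutations.

*Proof.* Part a) is immediate.

b) Let $\Psi_n$ be the sum, over all mutations up to generation $n$, of $p_M$ evaluated at the size of the mutation's $M$-shadow stopped at activation. Each summand is a martingale from its birth on, with initial value $\pi(M)$. So $\Psi$ is a submartingale with mean at most $C$ up to time $T$.

By (3.6), the clones that are not yet activated have total size at most $2KL\Psi_n$. The maximal inequality gives the first claim.

A clone that is activated in generation $n+1$ lies in the one-step $M$-shadow of this union. By Proposition 3.1, the squared changes of $V$ in these single steps have expected sum $O(\Lambda)$. The largest change is thus $O(\sqrt\Lambda)$ in probability, which gives the second claim.

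c) Give a mutation depth $1$ if its parent's clone is already activated. Otherwise give it the depth of that clone plus $1$. Let $n_j$ be the expected number of mutations of depth $j$, so that $n_1\le CL$.

Restrict $\Psi$ to depth $j$. This shows that in each generation the clones of depth $j$ that are not yet activated have expected total size at most $2KL\pi(M)n_j\le C_Kn_j$. Hence
$$n_{j+1}\le(T\Lambda/\varphi)\,u\,e^{M\varphi}C_Kn_j\le C_K(L/N)\,n_j.$$
Since $\limsup\log_NL<1$, there is $d$ with $L(L/N)^d\to0$. Then $n_{d+1}\to0$. ∎

### 4.3 A young clone follows its shadow

Consider a mutation with increment $a\ge g(0)+3\varepsilon$ that is not affected by the cap. Call it *mismatched* in either of two cases:

* it is a contender, and its clone does not reach size $KL$ within $J_0/\varphi$ generations;
* it is not a contender, and its clone reaches size $3KL$ at some time.

**Lemma 4.3.** Let $y$ be the fraction of the mutant's generation that belongs neither to the new clone nor to the parent's clone. Given everything up to its birth, the mutation is mismatched with probability at most
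$$\frac1L\Big(\frac C{\varepsilon\log K}+\frac{C_K}{J_0}+C_{J_0}\,(y+o(1))\Big).$$

*Proof.* Count generations from the birth. Let $\mathcal C_j$ be the clone, $\mathcal S_j$ the $a$-shadow of the mutant individual, and $\mathcal D_j$ their symmetric difference. Let $\mathcal O_j$ be the set of individuals that belong neither to the clone nor to the parent's clone.

A member of $\mathcal C_{j+1}$ has an $M$-candidate in $\mathcal C_j$. A member of $\mathcal O_{j+1}$ has an $M$-candidate in $\mathcal O_j$ or has mutated. Summing over ordered pairs of distinct children and using (3.3), we get
$$\mathbb E\big[|\mathcal C_{j+1}||\mathcal O_{j+1}|\ \big|\ \mathcal F_j\big]\le e^{2M\varphi}|\mathcal C_j||\mathcal O_j|+e^{M\varphi}|\mathcal C_j|Nu .$$
Also $\mathbb E|\mathcal C_j|\le e^{M\varphi j}$. Hence
$$\mathbb E[|\mathcal C_j||\mathcal O_j|]/N\le e^{2M\varphi j}(y+ju). \tag{4.2}$$

Suppose that all $M$-candidates of a child lie in the clone or in the parent's clone. Then its parent is in the clone exactly when one of its $a$-candidates is. The same equivalence holds if the child has only one $M$-candidate, or none in the clone. So a child can belong to $\mathcal D_{j+1}$ only in one of three ways:

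* it has an $M$-candidate in $\mathcal D_j$;
* it has one $M$-candidate in $\mathcal C_j$ and another in $\mathcal O_j$;
* its parent is in $\mathcal C_j$ and it mutates.

A child has $O(\varphi)$ pairs of $M$-candidates on average. By (3.3),
$$\mathbb E\big[|\mathcal D_{j+1}|\ \big|\ \mathcal F_j\big]\le e^{M\varphi}|\mathcal D_j|+C\varphi|\mathcal C_j||\mathcal O_j|/N+Cu|\mathcal C_j|.$$
We have $\mathcal D_0=\emptyset$ and $u=o(\varphi)$. Optional stopping for $e^{-M\varphi j}|\mathcal D_j|$ and (4.2) therefore give
$$\mathbb E|\mathcal D_\tau|\le C_{J_0}(y+o(1))\qquad\text{for every stopping time }\tau\le J_0/\varphi. \tag{4.3}$$

Choose $J$ as in (4.1), with $2K$ in place of $K$. By (4.3), we have $|\mathcal D_j|<L$ for all $j\le J$, outside an event of probability $C_{J_0}(y+o(1))/L$. Assume that this is so, and distinguish two cases.

If $\tau_{2K}\le J$, the clone reaches $KL$ in time. A mismatch then requires the shadow to die out. By (3.6) and Proposition 3.3 a), this case has probability at most $C/(L\varepsilon\log K)$.

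If $\tau_{2K}>J$, the clone stays below $3KL$ up to generation $J$. Either form of mismatch then requires the $M$-shadow of $\mathcal S_J\cup\mathcal D_J$ to reach $KL$. By (3.6), this case has probability at most
$$\frac CL\Big(\mathbb E[|\mathcal S_J|;\tau_{2K}>J]+\mathbb E|\mathcal D_J|\Big).$$
Now apply (4.1) and (4.3). ∎

### 4.4 Completion of the proof of Theorem 2.8

By Proposition 4.1 and Skorokhod's representation theorem, we may realise all populations on one probability space so that the contender processes converge a.s. to the Poisson input. This input is generic by Lemma 2.7, which is proved in Section 4.5.

Call a mutation up to time $T$ *bad* if one of the following holds.

1. It is ever activated, and its parent is not in the largest clone (ties being broken by age).
2. It is ever activated, and its increment is within distance less than $3\varepsilon$ of $g(0)$.
3. Its parent is in the largest clone, and it is mismatched.
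4. Its clone reaches size $KL$ but does not escape.
5. It is affected by the cap.

Let $t_N$ be the time of the parent generation of the first bad mutation, and put $t_N=T$ if there is none. Up to $t_N$ the capped and the original model agree.

*Step 1: convergence up to $t_N$.* Let $I$ consist of the mutations up to $t_N$ that are ever activated. It contains all contenders born by then. By Lemma 4.2 a), its size is tight.

The martingale part of a clone after its activation is $O(\sqrt\Lambda)$ in probability up to time $T$, by Proposition 3.1 and Doob's inequality. Together with Lemma 4.2 b), this shows that assumptions 1 and 2 of Proposition 3.4 hold in probability. Since no member of $I$ is bad, its contenders are of kind (γ) and its other members are of kind (α) or (β).

Every subsequence has a further subsequence along which these error terms tend to $0$ a.s. For each fixed bound on $|I|$, compactness then lets us apply Proposition 3.4 pathwise. We conclude that the convergences in the theorem hold with $T$ replaced by $t_N$.

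Let $y_n$ be the fraction of generation $n$ outside the largest clone, and put
$$Q_n=\frac\varphi\Lambda\sum_{j\le n}y_j.$$
Proposition 3.4 also shows that $Q$, evaluated at time $t_N$, tends to $0$ in probability.

*Step 2: bad mutations are unlikely.* Fix $\eta>0$. We count the mutations that satisfy one of the conditions 1–4 and whose parent generation $n$ has $Q_n\le\eta$.

Given generation $n$, the expected fraction of children whose parent is outside the largest clone is at most $e^{M\varphi}y_n$. We use this and the activation bound $C/L$ for conditions 1 and 2, Lemma 4.3 for condition 3, and (3.5) for condition 4. The expected count is at most
$$\beta:=C\gamma\big((g(0)-3\varepsilon,g(0)+3\varepsilon)\big)+\frac C{\varepsilon\log K}+\frac{C_K}{J_0}+C_{J_0}\eta,$$
up to a term $o(1)$. By Step 1, the probability that $Q>\eta$ at time $t_N$ tends to $0$. So the probability that the first bad mutation satisfies one of the conditions 1–4 is at most $\beta+o(1)$.

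Suppose that the first bad mutation is affected by the cap. By Lemma 4.2 c), with probability tending to $1$ it descends by at most $d$ mutations from the founder clone or from a member of $I$. By Step 1, the level of that ancestor is at most $F(T)+a_{\max}+o(1)$. Therefore
$$\limsup_N\mathbb P(\text{some mutation is bad})\le\beta+\mathbb P\big(F(T)+(d+1)a_{\max}\ge M\big).$$

The right side can be made arbitrarily small by choosing $M$, $\varepsilon$, $K$, $J_0$ and $\eta$ in this order. Here we use that $\gamma$ has no atom at $g(0)$. The contenders and the coupling do not depend on these parameters, so Step 1 proves the theorem. ∎

### 4.5 The limiting system

*Proof of Lemma 2.7.* Restrict the input to a bounded time interval, and condition on the number of points and on their increments. The starting times are then independent and uniform.

The system is well defined up to the first violation of genericity. A former resident has $m_i-F<0$ and height below $1$, so it cannot cause a violation. Hence at the first violation some trajectory arrives at $1$, while another trajectory $i$, which has never been resident, starts or is located at a forbidden positive height.

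Fix all starting times except $T_i$. Up to the violation, trajectory $i$ has not influenced the others. The time of the violation is therefore one of the finitely many arrival times of the system without $i$.

Let $T_i$ vary between two consecutive resident changes of that system. Then $m_i$ is constant, so there are finitely many forbidden heights. Of two trajectories with this level, the one that starts earlier is strictly higher. Their distance does not decrease while both are in $(0,1)$, because $v-g(y)$ is non-decreasing in $y$. So at most one value of $T_i$ in this range leads to a given positive height at a given time. Only finitely many values of $T_i$ lead to a violation, and these have probability $0$. ∎

*Proof of Corollary 2.9.* We adapt the renewal argument of Hermann et al. (2024). Since $F$ is non-decreasing, a trajectory that has stopped rising never rises again. Resident changes after which no trajectory is rising are therefore renewal times.

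Let $a^*$ be the maximum of the support of the increments in (2.2), and put $\delta=(a^*-g(0))/4$. Start from any state of the system and let it evolve without new input. Then $F$ increases by at most $a^*$ in total.

A trajectory that is still rising after time $1/\delta$ has had velocity at most $\delta$ at some moment. Its level is thus at most $F+g(0)+\delta$. Among the next $\lceil a^*/\delta\rceil$ intervals of length $1+1/\delta$, there is one during which $F$ increases by at most $\delta$.

With a probability bounded away from $0$, the input has exactly one point before the end of this interval, this point lies in the first time unit of the interval, and its increment exceeds $g(0)+3\delta$. The new trajectory then rises with velocity at least $2\delta$. It arrives within the interval, with a higher level than all other rising trajectories. Its arrival is a renewal time.

The cycle lengths therefore have exponential tails. The gain of $F$ in a cycle is positive and at most $a^*$ times the number of input points in the cycle. The renewal reward theorem proves the first claim.

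For $\gamma=\delta_a$, every resident change is a renewal with gain $a$. A cycle consists of an exponential waiting time with rate $\lambda w(a)$, followed by a rise of duration $t_1$. ∎

## 5. Discussion and Outlook

### 5.1 What the drag changes

Under (A1)–(A3), the offspring law affects clonal interference only through the size $L$, the function $w$ and the drag $g$. The first fixes the scales, the second biases the increments, and only the third changes the dynamics. A non-zero drag has three effects.

* **A threshold.** Mutations with increment below $g(0)$ do not contribute to adaptation on the time scale of Theorem 2.8.
* **An advantage for the resident.** A clone at height $y$ whose level exceeds that of the resident by less than $g(y+)$ declines. So the fittest clone can be lost after it has reached a size far above $L$. This cannot happen in the PIT.
* **Asymmetry.** The mutant rises more slowly than the former resident falls, and the sweep as a whole takes longer. For given $a$ and $b$, the house is the fastest of the shapes in Theorem 2.4, and the only symmetric one.

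By Proposition 2.3 c), a Kingman genealogy at neutral loci excludes none of these effects.

### 5.2 Open questions

Corollary 2.9 lets $N\to\infty$ before $t\to\infty$. We have not shown that the two limits can be exchanged. Nor do we treat unbounded increments, strong selection, or a single sweep with $a\le g(0)$.

Two kinds of offspring laws lie outside our assumptions. Severe bottlenecks that occur once every $\Lambda/\varphi$ generations on average violate (A2). They should give a limit in which all trajectories below a random height are removed at once. For offspring tails of index $1$, the size at which drift and selection balance depends strongly on $a$, so no common $L$ exists. We expect contenders to emerge there from the unstable equilibrium of (1.1).

## Appendix A. Proof of Proposition 2.3

Put $z=(Y_k-k)/(k+L)$, $\chi(z)=z-\log(1+z)$ and $\psi(z)=\min(z^2,|z|)$. Then $\Delta_k=\log(1+z)\ge-V(k)$ and $\varphi g_N(k)=\mathbb E\chi(z)$.

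For an integer $r\ge1$ let $Y^r=\sum_{i\le k}\nu_i\mathbf 1_{\{\nu_i\le r\}}$. Given the unordered family sizes, $Y^r$ is the sum of a sample without replacement, with mean $k(1-G_r)$. Its variance is at most that of a sample with replacement.

Note that $\mathbb P(\nu_1=0)=\mathbb E(\nu_1-1)^+\le r\kappa(r)$. Hence $\mathbb E(\nu_1\mathbf 1_{\{\nu_1\le r\}}-1)^2\le2r\kappa(r)$, and
$$\mathbb E\big(Y^r-k(1-G_r)\big)^2\le2kr\kappa(r),\qquad \mathbb E[Y_k-Y^r]=k\,\mathbb EG_r\le k\kappa(r). \tag{A.1}$$
Now write $Y_k-k=(Y^r-k(1-G_r))+(Y_k-Y^r-kG_r)$ with $r=k+L$. Since $\psi(x+x')\le C(x^2+|x'|)$, we obtain
$$\mathbb E\psi(z)\le C\kappa(k+L). \tag{A.2}$$

*Part a).* Distinguishing $z\ge-1/2$ and $z<-1/2$ gives $\Delta_k^2+\chi(z)\le C(1+V(k)^2)\psi(z)$. By (A.2), the expectation is at most $C\varphi(1+V(k)^2)e^{-\beta V(k)}$. This proves (A2), and (A3) with $g\equiv0$.

In the first special case we use
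$$\mathbb P(\nu_1\ne1)=\mathbb E[\nu_1;\nu_1\ge2]\le r\kappa(r)\le\sigma^2\qquad(r\ge1).$$
This gives (A1) and the hypothesis with $\beta=1$. In a paintbox model, $\mathbb P(\nu_1=0)\ge(1-1/N)^N\ge1/4$ by Jensen's inequality.

In the second special case, $\kappa(r)\le Cr^{1-\alpha}$ for all $r\ge1$. Also $\kappa(r)\ge r\,\mathbb P(\nu_1>r+1)\ge r^{1-\alpha}/C'$ for $1\le r\le L$. This gives (A1) and the hypothesis with $\beta=\alpha-1$.

*Part b).* Let $\mathcal E=\{Y^L<\theta k/2\}$. By (A.1) and Chebyshev's inequality, $\mathbb P(\mathcal E)\le C\varphi L/k$. We have $\Delta_k^2\le C\psi(z)+V(k)^2\mathbf 1_{\mathcal E}$, so (A.2) gives (A2).

Let $k/L\to\infty$. Choose integers $k_\pm$ with $L\ll k_-\ll k\ll k_+$ and with the same limiting height as $k$. It suffices to show that
$$\tilde g_N(k_+)-o(1)\le g_N(k)\le\tilde g_N(k_-)+o(1).$$
Note that $V(k)\mathbb P(\mathcal E)=o(\varphi)$. Also, for $r\ge L$,
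$$\mathbb E\big[V(k)-V(k(1-G_r))\big]=\varphi\tilde g_N(r)+o(\varphi). \tag{A.3}$$

For the upper bound take $r=k_-$, and put $z'=(Y^r-k(1-G_r))/(k(1-G_r)+L)$, which has mean $0$. Since $Y_k\ge Y^r$, (A.3) gives
$$\varphi g_N(k)\le\varphi\tilde g_N(r)+\mathbb E\chi(z')+o(\varphi).$$
We have $\chi(z')\le Cz'^2+V(k)\mathbf 1_{\mathcal E}$. By (A.1), $\mathbb E\chi(z')\le C\varphi r/k+o(\varphi)=o(\varphi)$.

For the lower bound take $r=k_+$. Then
$$V(Y_k)-V(Y^r)\le\sum_{i\le k}\log\Big(1+\frac{2\nu_i}{\theta k}\Big)\mathbf 1_{\{\nu_i>r\}}+V(k)\mathbf 1_{\mathcal E}.$$
Since $r/k\to\infty$, the expectation of the right side is $o(\mathbb EG_r)+o(\varphi)=o(\varphi)$. By Jensen's inequality, $\mathbb EV(Y^r)\le\mathbb EV(k(1-G_r))$. Now apply (A.3).

*Part c).* By a) we may assume that $g(0)>0$. Let $\varphi=N^{-3/4}$ and $L=\lfloor\sqrt N\rfloor$. Let $U$ take values in $(0,1]$, with $\mathbb P(U>y)=g(y+)/g(0)$ for $y<1$. Put $Z=\lfloor N^{(1+U)/2}/\log N\rfloor$, whose height tends to $U$.

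Given $U$, let one individual have $Z$ children with probability $g(0)\varphi N/Z$. In any case let $\lfloor N^{3/4}\rfloor$ individuals have two children, and let all others have one or none. Then
$$\kappa(\delta L)\ge\varphi/\delta,\qquad\kappa(L)=O(\varphi),\qquad\tilde g_N(k)=(1+o(1))\,g(0)\,\mathbb P(Z>k)\quad\text{for }k\ge L.$$
So (A1) holds, and b) gives (A2) and (A3) with drag $g$.

By the criterion of Möhle (2000), the genealogy converges to Kingman's coalescent if $\mathbb E[\nu_1(\nu_1-1)(\nu_1-2)]=o(N\sigma^2)$. This holds because $\max_i\nu_i=o(N)$.

In the same construction, take instead $Z=\lfloor xN\rfloor$ with probability $q\varphi$, for fixed $x\in(0,1)$ and $q>0$. This is a model of the type of Eldon and Wakeley (2006), and its drag is the constant $-q\log(1-x)$.

*Part d).* Let $g\equiv0$. By (3.10) with $k=1$,
$$\mathbb E[\nu_1;\nu_1>2R_0]\le2\mathbb E(\nu_1-R_0)^+\le2\varepsilon\varphi.$$
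This gives (2.1).

Conversely, assume (2.1) and fix $a>g(0)$. The variable $B$ in (3.9) satisfies $\mathbb E[B;B\ge\frac12\mathbb EB]\ge\frac12\mathbb EB$. Hence $\ell(\lceil\frac12\mathbb EB\rceil)\le2s_a$. By (3.6), $\mathbb EB$ is at least a constant multiple of $N/L$. Since $r\kappa(r)$ is non-decreasing, it follows that $\kappa(L)=O(\varphi)$.

For every $K\ge1$,
$$\kappa(K^2L)\le\kappa(L)/K+\mathbb E[\nu_1;\nu_1>KL].$$
So $\kappa(k)=o(\varphi)$ whenever $k/L\to\infty$. For such $k$, (A.2), (A2) and the Cauchy–Schwarz inequality give
$$\varphi g_N(k)\le C\mathbb E\psi(z)+\mathbb E[|\Delta_k|;z<-\tfrac12]\le C\kappa(k)+C\sqrt{\varphi\kappa(k)}=o(\varphi).$$
Hence $g\equiv0$. ∎

## References

Baake, E., González Casanova, A., Probst, S., Wakolbinger, A. (2019). Modelling and simulating Lenski's long-term evolution experiment. *Theor. Popul. Biol.* 127.

Birkner, M., Boenkost, F., Dahmer, I., Pokalyuk, C. (2023). On the fixation probability of an advantageous allele in a population with skewed offspring distribution. arXiv:2310.09045.

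Boenkost, F., González Casanova, A., Pokalyuk, C., Wakolbinger, A. (2021a). Haldane's formula in Cannings models: the case of moderately weak selection. *Electron. J. Probab.* 26.

Boenkost, F., González Casanova, A., Pokalyuk, C., Wakolbinger, A. (2021b). Haldane's formula in Cannings models: the case of moderately strong selection. *J. Math. Biol.* 83.

Boenkost, F., Hermann, F., Tóbiás, A., Wakolbinger, A. (2026). Logarithmic scaling of selective sweep curves: from tents to houses. arXiv:2605.10617.

Champagnat, N., Méléard, S., Tran, V. C. (2021). Stochastic analysis of emergence of evolutionary cyclic behavior in population dynamics with transfer. *Ann. Appl. Probab.* 31.

Der, R., Epstein, C., Plotkin, J. B. (2012). Dynamics of neutral and selected alleles when the offspring distribution is skewed. *Genetics* 191.

Dubins, L. E., Savage, L. J. (1965). A Tchebycheff-like inequality for stochastic processes. *Proc. Natl. Acad. Sci. USA* 53.

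Durrett, R., Mayberry, J. (2011). Traveling waves of selective sweeps. *Ann. Appl. Probab.* 21.

Eldon, B., Wakeley, J. (2006). Coalescent processes when the distribution of offspring number among individuals is highly skewed. *Genetics* 172.

Foucart, C. (2013). The impact of selection in the Λ-Wright–Fisher model. *Electron. Commun. Probab.* 18.

Gerrish, P. J., Lenski, R. E. (1998). The fate of competing beneficial mutations in an asexual population. *Genetica* 102/103.

González Casanova, A., Kurt, N., Wakolbinger, A., Yuan, L. (2016). An individual-based model for the Lenski experiment, and the deceleration of the relative fitness. *Stochastic Process. Appl.* 126.

González Casanova, A., Spanò, D. (2018). Duality and fixation in Ξ-Wright–Fisher processes with frequency-dependent selection. *Ann. Appl. Probab.* 28.

Griffiths, R. C. (2014). The Λ-Fleming–Viot process and a connection with Wright–Fisher diffusion. *Adv. Appl. Probab.* 46.

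Hallatschek, O. (2018). Selection-like biases emerge in population models with recurrent jackpot events. *Genetics* 210.

Hermann, F., González Casanova, A., Soares dos Santos, R., Tóbiás, A., Wakolbinger, A. (2024). From clonal interference to Poissonian interacting trajectories. arXiv:2407.00793.

Krone, S. M., Neuhauser, C. (1997). Ancestral processes with selection. *Theor. Popul. Biol.* 51.

Möhle, M. (2000). Total variation distances and rates of convergence for ancestral coalescent processes in exchangeable population models. *Adv. Appl. Probab.* 32.

Okada, T., Hallatschek, O. (2021). Dynamic sampling bias and overdispersion induced by skewed offspring distributions. *Genetics* 219.

Udomchatpitak, N., Schweinsberg, J. (2025). The accumulation of beneficial mutations and convergence to a Poisson process. arXiv:2407.01999.

Whitt, W. (2002). *Stochastic-Process Limits.* Springer.
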